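\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathcal{G}}

\title[A short proof of the jigsaw percolation threshold]{A short proof of the threshold for jigsaw percolation on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 60C05}
\keywords{jigsaw percolation, random graphs, first moment method}

\begin{document}

\begin{abstract}
In jigsaw percolation, two clusters of vertices merge whenever both a red edge and a blue edge run between them. Bollob\'as, Riordan, Slivken and Smith showed that, for two independent random graphs above the connectivity threshold, a single cluster emerges when the product of the edge probabilities passes a threshold of order $1/(n\log n)$. We give a short, elementary proof of their theorem. The main observation is that the count of spanning trees behind the lower bound also does most of the work for the upper bound: above the threshold, it shows that no final cluster has between $(\log n)/4$ and $n-1$ vertices.
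\end{abstract}

\maketitle

\section{Introduction}

Jigsaw percolation, introduced by Brummitt, Chatterjee, Dey and Sivakoff~\cite{BCDS}, is a merging process governed by two graphs on the same vertex set. It is defined as follows.

\begin{definition}\label{def:jigsaw}
A \emph{double graph} $G=(V,E_1,E_2)$ consists of a \emph{red} graph $G_1=(V,E_1)$ and a \emph{blue} graph $G_2=(V,E_2)$. The \emph{jigsaw process} maintains a partition of $V$ into \emph{clusters}, which are initially singletons. Two clusters are \emph{linked} if there is an edge of each colour between them. In each round, every connected component of the graph of links is merged into one cluster. The process stops when there are no links, and the clusters at that time are called \emph{final}. If $V$ is a final cluster, then $G$ \emph{percolates}.
\end{definition}

In the interpretation of~\cite{BCDS}, each vertex is a person holding one piece of a puzzle. Red edges record who knows whom, blue edges record which pieces fit together, and percolation means that the puzzle gets solved. The case of one random and one deterministic graph was studied in~\cite{BCDS} and by Gravner and Sivakoff~\cite{GS}.

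Here both graphs are random. From now on $V=\{1,\dots,n\}$, and $G_1=\G(n,p_1)$ and $G_2=\G(n,p_2)$ are independent Erd\H{o}s--R\'enyi graphs on $V$, where $p_1$ and $p_2$ may depend on $n$. Our aim is to give a simple proof of the following theorem of Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS}.

\begin{theorem}\label{thm:pc}
For some absolute constant $c>0$, the following statements hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $p_1p_2\leq 1/(cn\log n)$, then $\P(G\text{ percolates})\to 0$.
\item[(ii)] If $p_1p_2\geq c/(n\log n)$ and $\min\{p_1,p_2\}\geq c(\log n)/n$, then $\P(G\text{ percolates})\to 1$.
\end{enumerate}
\end{theorem}

The difficulty lies in part (ii). The proof in~\cite{BRSS} follows a growing cluster through three independent rounds of sprinkling: one exploration algorithm reaches size $(\log n)^{3/2}$, a second reaches size $n/16$ by repeated doubling, and the last round collects the remaining vertices. Slivken~\cite{Sli} obtains better constants by exploring up to size $n^{\beta}$, for a small $\beta>0$, and then expanding in stages with the help of Chernoff bounds. The theorem has been extended to hypergraphs by Bollob\'as, Cooley, Kang and Koch~\cite{BCKK}, and to more colours by Cooley and Guti\'errez~\cite{CG}. By a much finer analysis, Cooley, Kapetanopoulos and Makai~\cite{CKM} showed that there is a sharp threshold at $p_1p_2=1/(4n\log n)$.

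We follow the growth of a cluster only up to size $(\log n)/4$, for which crude estimates suffice. Beyond that size we ask instead where the process could stop. A final cluster is connected in both colours, and no outside vertex is joined to it in both colours. These two events are independent for a fixed set, and a union bound rules out all sizes from $(\log n)/4$ to $n-1$. The resulting proof uses no sprinkling, coupling or concentration inequality, and the only result it quotes is Cayley's formula.

The ingredients have precedents. The proof of part (i) is that of~\cite{BRSS}, which is based on an idea of Aizenman and Lebowitz~\cite{AL}. Lemma~\ref{lem:seed} is a two-colour version of an argument of Feige, Krivelevich and Reichman~\cite[Lemma~3.3]{FKR} for bootstrap percolation; the device of discarding a failed attempt and starting again also appears in~\cite{BRSS,Sli}. Lemma~\ref{lem:gap} is modelled on the classical way of excluding components of intermediate size from a single random graph (see~\cite{Bol}). Our contribution is to apply this last idea to jigsaw percolation, where it replaces the whole analysis of growth beyond logarithmic size.

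Throughout, we take $c=400$ and assume that $n$ is large. Logarithms are natural.

\section{Proof of part (i) of Theorem~\ref{thm:pc}}\label{sec:lower}

Call a set $U\subset V$ \emph{doubly connected} if $G_1[U]$ and $G_2[U]$ are both connected. Each round of the process can be carried out by merging two linked sets at a time, following the edges of a spanning forest of the graph of links. By induction, every set formed in this way is doubly connected. In particular, so is every final cluster.

Both parts of the theorem rest on one estimate. For $1\leq k\leq n$, let
\[
a_k:=\min\{1,kp_1\}\cdot\min\{1,kp_2\}
\]
and
\begin{equation}\label{eq:mu}
\mu_k:=\frac{na_k}{k}=\min\Big\{\frac nk,\ np_1,\ np_2,\ knp_1p_2\Big\}.
\end{equation}

\begin{lemma}\label{lem:count}
The expected number of doubly connected sets of size $k$ is at most $en(e\mu_k)^{k-1}$.
\end{lemma}

\begin{proof}
There are $k^{k-2}$ trees on a given $k$-set $U$, so $G_i[U]$ is connected with probability at most $\min\{1,k^{k-2}p_i^{k-1}\}\leq\min\{1,kp_i\}^{k-1}$. As the colours are independent, the expectation is at most
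\[
\binom nk a_k^{k-1}\leq\Big(\frac{en}{k}\Big)^k a_k^{k-1}\leq en(e\mu_k)^{k-1}.\qedhere
\]
\end{proof}

If $G$ percolates, then the first set of size at least $\log n$ formed by the pairwise merges is doubly connected, and its size $k$ satisfies $\log n\leq k\leq2\log n$. For such $k$, the hypothesis of (i) gives $\mu_k\leq knp_1p_2\leq1/200<e^{-5}$. Hence
\[
\P(G\text{ percolates})\leq\sum_{k\geq\log n}en\cdot e^{-4(k-1)}=O(n^{-3}),
\]
which proves (i).

\section{Proof of part (ii) of Theorem~\ref{thm:pc}}

Assume the hypotheses of (ii), and set $L:=\lceil(\log n)/4\rceil$. Checking the four terms in~\eqref{eq:mu}, we see that
\begin{equation}\label{eq:large}
\mu_k\geq100\qquad\text{for }L\leq k\leq n/100.
\end{equation}

\begin{definition}
A vertex $v\notin U$ is \emph{attached} to $U$ if it has a red neighbour in $U$ and a blue neighbour in $U$. The set $U$ is \emph{closed} if no vertex outside $U$ is attached to it.
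\end{definition}

Every final cluster is closed, since it would otherwise be linked to the cluster containing an attached vertex.

We shall use the elementary inequality
\begin{equation}\label{eq:elem}
1-(1-p)^k\geq1-e^{-kp}\geq\tfrac12\min\{1,kp\}\qquad(0\leq p\leq1).
\end{equation}
It shows that a given vertex outside a given $k$-set is attached to that set with probability
\begin{equation}\label{eq:q}
q_k:=\big(1-(1-p_1)^k\big)\big(1-(1-p_2)^k\big)\geq a_k/4.
\end{equation}

The proof has two parts. In the first we find a final cluster with at least $L$ vertices, and in the second we show that the only candidate for such a cluster is $V$. Each conclusion holds with probability $1-o(1)$, so no independence between the parts is needed.

\subsection{Part I}

We try to build a cluster one vertex at a time, looking for each new vertex in a separate block.

\begin{lemma}\label{lem:seed}
With probability $1-o(1)$, some final cluster has at least $L$ vertices.
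\end{lemma}

\begin{proof}
It suffices to find distinct vertices $x_1,\dots,x_L$ such that each $x_{t+1}$ is attached to $\{x_1,\dots,x_t\}$. Indeed, the final cluster of $x_1$ is closed, so by induction it contains them all.

We make $m:=\lfloor n/(2L)\rfloor$ trials, using a pool of vertices which is initially $V$. In each trial, choose disjoint blocks $W_1,\dots,W_L$ of size $m$ from the pool, and choose $x_1\in W_1$. At step $t=1,\dots,L-1$, test all pairs between $\{x_1,\dots,x_t\}$ and $W_{t+1}$ for edges of both colours, and let $x_{t+1}\in W_{t+1}$ be a vertex attached to $\{x_1,\dots,x_t\}$. If there is none, the trial stops and fails. At the end of the trial, remove the chosen vertices $x_i$, and only these, from the pool. The pool always retains at least $n-mL\geq mL$ vertices, so the blocks can always be chosen.

No pair is tested twice: within a trial each step uses a new block, and at the end of the trial every tested pair has an end removed from the pool. Thus, given the past, step $t$ succeeds with probability $1-(1-q_t)^m$. Since $m\geq n/(4L)$ and $a_t\geq(t/L)^2a_L$ for $t\leq L$, it follows from~\eqref{eq:q} and~\eqref{eq:large} that
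\[
mq_t\geq\frac{\mu_L}{16}\Big(\frac tL\Big)^2\geq\Big(\frac tL\Big)^2.
\]
By~\eqref{eq:elem} and the bound $L!\geq(L/e)^L$, each trial therefore succeeds, whatever happened in the earlier ones, with probability at least
\[
\prod_{t=1}^{L}\frac12\Big(\frac tL\Big)^2\geq(2e^2)^{-L}\geq e^{-3L}\geq e^{-3}n^{-3/4}.
\]
So all $m$ trials fail with probability at most $\exp(-e^{-3}mn^{-3/4})=o(1)$.
\end{proof}

\subsection{Part II}

We now return to the count in Lemma~\ref{lem:count}. When $\mu_k$ is large there may be many doubly connected $k$-sets, but being closed costs a factor $e^{-\Omega(k\mu_k)}$, which outweighs $(e\mu_k)^k$.

\begin{lemma}\label{lem:gap}
With probability $1-O(1/n)$, no set $U$ with $L\leq|U|<n$ is both doubly connected and closed.
\end{lemma}

\begin{proof}
Let $Z_k$ be the number of doubly connected, closed sets of size $k$. A given $k$-set $U$ is closed with probability $(1-q_k)^{n-k}$. This event depends only on the pairs between $U$ and $V\setminus U$, so it is independent of the event that $U$ is doubly connected.

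If $L\leq k\leq n/100$, then $(n-k)q_k\geq na_k/5=k\mu_k/5$ by~\eqref{eq:q}, so Lemma~\ref{lem:count} and~\eqref{eq:large} give
\[
\E[Z_k]\leq en\big(e\mu_ke^{-\mu_k/5}\big)^k\leq en\cdot e^{-12k}\leq en^{-2}.
\]
Here we used that $xe^{1-x/5}\leq100e^{-19}<e^{-12}$ for $x\geq100$.

If $n/100<k<n$, then $kp_i\geq4\log n$ for $i=1,2$, so $1-q_k\leq e^{-kp_1}+e^{-kp_2}\leq2n^{-4}$. Since $\binom nk\leq n^{n-k}$, we have
\[
\E[Z_k]\leq\binom nk(1-q_k)^{n-k}\leq(2n^{-3})^{n-k}\leq2n^{-3}.
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Part (i) was proved in Section~\ref{sec:lower}. In the setting of (ii), the conclusions of Lemmas~\ref{lem:seed} and~\ref{lem:gap} both hold with probability $1-o(1)$. The first gives a final cluster with at least $L$ vertices. This cluster is doubly connected and closed, so by the second it is $V$.
\end{proof}

\begin{remark}
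The same proof works if the condition on $p:=\min\{p_1,p_2\}$ in (ii) is weakened to $\omega:=np-\log n\to\infty$, which is necessary for both graphs to be connected with probability $1-o(1)$. (This strengthening also follows from~\cite{CKM}.) Since~\eqref{eq:large} still holds, only the case $n/100<k<n$ of Lemma~\ref{lem:gap} changes. Put $j:=n-k$. The inequality $n^{j/n}\leq2j$ holds at $j=1$ and $j=n$, and hence in between by convexity. Therefore $\binom nk\leq(en/j)^j\leq(2en^{k/n})^j$. Also $1-q_k\leq2e^{-kp}\leq2n^{-k/n}e^{-\omega/100}$. It follows that $\E[Z_k]\leq(4e^{1-\omega/100})^j$, and the sum of these bounds over $j\geq1$ is $o(1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
M.~Aizenman and J.~L.~Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{Bol}
B.~Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

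\bibitem{BCKK}
B.~Bollob\'as, O.~Cooley, M.~Kang and C.~Koch, \emph{Jigsaw percolation on random hypergraphs}, J. Appl. Probab. \textbf{54} (2017); arXiv:1603.07883.

\bibitem{BRSS}
B.~Bollob\'as, O.~Riordan, E.~Slivken and P.~Smith, \emph{The threshold for jigsaw percolation on random graphs}, Electron. J. Combin. \textbf{24} (2017), no.~2, P2.36; arXiv:1503.05186.

\bibitem{BCDS}
C.~D.~Brummitt, S.~Chatterjee, P.~S.~Dey and D.~Sivakoff, \emph{Jigsaw percolation: What social networks can collaboratively solve a puzzle?}, Ann. Appl. Probab. \textbf{25} (2015); arXiv:1207.1927.

\bibitem{CG}
O.~Cooley and A.~Guti\'errez, \emph{Multi-coloured jigsaw percolation on random graphs}, arXiv:1712.00992.

\bibitem{CKM}
O.~Cooley, T.~Kapetanopoulos and T.~Makai, \emph{The sharp threshold for jigsaw percolation in random graphs}, Adv. in Appl. Probab. \textbf{51} (2019); arXiv:1809.01907.

\bibitem{FKR}
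U.~Feige, M.~Krivelevich and D.~Reichman, \emph{Contagious sets in random graphs}, Ann. Appl. Probab. \textbf{27} (2017); numbering as in arXiv:1602.01751.

\bibitem{GS}
J.~Gravner and D.~Sivakoff, \emph{Nucleation scaling in jigsaw percolation}, Ann. Appl. Probab. \textbf{27} (2017); arXiv:1310.2194.

\bibitem{Sli}
E.~Slivken, \emph{Jigsaw percolation on Erd\H{o}s--R\'enyi random graphs}, arXiv:1503.06346.

\end{thebibliography}

\end{document}
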